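\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medbreak\noindent\textbf{#1}}

\begin{document}

\title{Sharp Liouville theorems and universal estimates\\ for Hartree type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We study positive solutions of
$$
\left\{\begin{array}{l}
-\Delta u+\tau_1u=\dfrac{2p}{p+q}(I_\alpha\ast v^q)u^{p-1}\ \ \text{in }\R^N,\vspace{8pt}\\
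-\Delta v+\tau_2v=\dfrac{2q}{p+q}(I_\alpha\ast u^p)v^{q-1}\ \ \text{in }\R^N,
\end{array}\right.
$$
with $0<\alpha<N$ and $p,q\ge1$, assuming neither finite energy, boundedness nor symmetry. If $\tau_1=\tau_2=0$ and $N\geq3$, we prove that there is no positive solution below the line $p+q=\frac{2(N+\alpha)}{N-2}$. For $p,q<\frac{2N}{N-2}$ this line is the exact threshold: solutions exist on it and above it. If $\tau_1,\tau_2>0$, there is no positive solution below the line $p+q=\frac{2(N+\alpha)}{N}$. We also prove a Liouville theorem for subcritical Hartree systems with any number of components, unequal exponents and unequal Riesz orders. It yields universal gradient and Harnack estimates in arbitrary domains.

\section{Introduction}

Two species that attract each other through a Riesz kernel are described, in the Hartree approximation, by
\begin{equation}\label{evol}
\begin{cases}
-i\partial_t\varphi=\Delta\varphi+\frac{2p}{p+q}(I_\alpha\ast|\psi|^q)|\varphi|^{p-2}\varphi,\\[4pt]
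-i\partial_t\psi=\Delta\psi+\frac{2q}{p+q}(I_\alpha\ast|\varphi|^p)|\psi|^{q-2}\psi,
\end{cases}
\qquad
I_\alpha(x)=\frac{\Gamma(\frac{N-\alpha}{2})}{\Gamma(\frac\alpha2)\pi^{N/2}2^\alpha}\,|x|^{\alpha-N},
\end{equation}
where $x\in\R^N$ and $0<\alpha<N$. A pair $(e^{i\tau_1t}u,e^{i\tau_2t}v)$ with $u,v>0$ solves \eqref{evol} exactly when
\begin{equation}\label{P}
\begin{cases}
-\Delta u+\tau_1u=\frac{2p}{p+q}(I_\alpha\ast v^q)u^{p-1}&\text{in }\R^N,\\[4pt]
-\Delta v+\tau_2v=\frac{2q}{p+q}(I_\alpha\ast u^p)v^{q-1}&\text{in }\R^N.
\end{cases}
\end{equation}
For every system in this paper, a \emph{positive solution} has positive $C^2$ components, and the Riesz potentials occurring in the equations are finite. Nothing else is assumed at infinity. We write
$$
2^*=\frac{2N}{N-2},\qquad 2^*_\alpha=\frac{2(N+\alpha)}{N-2}\qquad(\text{both equal to }\infty\text{ if }N\le2).
$$

When $p=q$, $\tau_1=\tau_2$ and $u=v$, we recover the Choquard equation
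\begin{equation}\label{choq}
-\Delta u+\tau u=(I_\alpha\ast u^p)u^{p-1}\quad\text{in }\R^N.
\end{equation}
For $\tau>0$, Moroz and Van Schaftingen \cite{MVS} found ground states for $\frac{2(N+\alpha)}{N}<2p<2^*_\alpha$. They excluded sufficiently regular finite energy solutions outside this range by a Poho\v{z}aev identity. For $\tau=0$ and $2p<2^*_\alpha$, the Kelvin transform and moving spheres exclude all positive solutions; see \cite{DLQ} and its references. This is the analogue of the theorem of Gidas and Spruck \cite{GS}. Results free of energy assumptions are the ones needed for a priori estimates, because blow-up limits need not have finite energy.

System \eqref{P} with $p\ne q$ was investigated by B\"oer and Moreira dos Santos \cite{BM}. For $\tau_1=\tau_2=1$ they obtained positive ground states when
\begin{equation}\label{H1}
\max\Big\{\frac{2\alpha}{N},1\Big\}<p,q<2^*\quad\text{and}\quad\frac{2(N+\alpha)}{N}<p+q<2^*_\alpha,
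\end{equation}
and they showed that the two lines bounding $p+q$ are critical for sufficiently regular finite energy solutions. Symmetry results are given in \cite{BMR}. For $\tau_1=\tau_2=0$ see \cite{Wang}, where the solutions with $p=q=2^*_\alpha/2$ are classified. To our knowledge, it was not known whether the two lines remain critical for arbitrary positive solutions. The Kelvin transform produces weights with the right monotonicity only in the square $p,q\le2^*_\alpha/2$, which meets the upper line at a single point.

The same obstacle kept the Lane--Emden conjecture open for a long time. It was recently proved in \cite{OAI} by means of an inequality for pairs of intervals cut from superlevel sets. That method has been extended to fractional problems \cite{MW,FP} and, by Guo, Niu, Tang and Wang \cite{GNTW}, to the Hamiltonian system
$$
-\Delta u=(I_\alpha\ast v^p)v^{p-1},\qquad-\Delta v=(I_\alpha\ast u^q)u^{q-1}.
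$$
In these problems the equations bound the local mean of every component by a universal constant. For \eqref{P} such a local bound is false: if $p,q>2$, then in a ball $u$ can be arbitrarily large, provided $v$ is small enough. We deal with this through an estimate that measures each component against its own mean and does not depend on the coupling constants.

Our first result identifies the threshold for zero frequencies.

\begin{theorem}\label{T1}
Let $N\ge3$, $0<\alpha<N$, $p,q\ge1$ and $\tau_1=\tau_2=0$.
\begin{itemize}
\item[(a)] If $p+q<2^*_\alpha$, or if $\min\{p,q\}<\frac{2\alpha}{N-2}$, then \eqref{P} has no positive solution.
\item[(b)] If $p+q\ge2^*_\alpha$ and $p,q<2^*$, then \eqref{P} has a positive, radially decreasing solution.
\end{itemize}
In particular, for $1\le p,q<2^*$, positive solutions exist if and only if $p+q\ge2^*_\alpha$.
\end{theorem}

For the Newtonian kernel in $\R^3$, part (a) covers $p+q<10$, whereas the Kelvin transform requires $p,q\le5$. The next result concerns the lower line.

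\begin{theorem}\label{T2}
Let $N\ge1$, $0<\alpha<N$, $p,q\ge1$ and $\tau_1,\tau_2>0$. If $p+q<\frac{2(N+\alpha)}{N}$, or if $\min\{p,q\}<\frac{2\alpha}{N}$, then \eqref{P} has no positive solution.
\end{theorem}

\begin{remark}
These bounds match the lower bounds in the existence condition \eqref{H1}. For \eqref{choq} with $\tau>0$, Theorem \ref{T2} excludes all positive solutions when $1\le p<\frac{N+\alpha}{N}$. Arguments valid for supersolutions in exterior domains stop at $p=\frac{2N}{2N-\alpha}$; see \cite{MVS2}.
\end{remark}

We treat any number $k\geq 1$ of components. Consider
\begin{equation}\label{S}
-\Delta u_i+\tau_iu_i=\sum_{j=1}^kp_{ij}V_{ij}\,u_i^{p_{ij}-1},\qquad V_{ij}=c_{ij}\,I_{\alpha_{ij}}\ast u_j^{p_{ji}}+d_{ij},\qquad i=1,\dots,k,
\end{equation}
with constants $\tau_i\ge0$, $p_{ij}\ge1$, $\alpha_{ij}=\alpha_{ji}\in(0,N)$, $c_{ij}=c_{ji}\ge0$ and $d_{ij}\ge0$. A convolution with $c_{ij}=0$ is omitted. Our hypothesis on the exponents is
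\begin{equation}\label{H}\tag{H$_\sigma$}
p_{ij}<\sigma\quad\text{and}\quad p_{ij}+p_{ji}<\sigma\,\frac{N+\alpha_{ij}}{N}\qquad\text{for all }i,j.
\end{equation}
System \eqref{P} corresponds to $k=2$, $p_{12}=p$, $p_{21}=q$, $\alpha_{ij}=\alpha$ and $c_{12}=c_{21}=\frac2{p+q}$. Its other coefficients vanish, and we put $p_{11}=p_{22}=1$.

\begin{theorem}\label{T3}
Assume \eqref{H} in one of the following cases:
\begin{itemize}
\item[(Z)] $N\ge3$, all $\tau_i=0$, and $\sigma=2^*$;
\item[(M)] $N\geq1$, all $\tau_i>0$, all $d_{ij}=0$, and $\sigma=2$.
\end{itemize}
If some $c_{ij}$ or $d_{ij}$ is nonzero, then \eqref{S} has no positive solution in $\R^N$.
\end{theorem}

Finally, we obtain local estimates with no boundary condition. They apply to standing waves in the whole range \eqref{H1}.

\begin{theorem}\label{T4}
Let $N\ge1$, assume \eqref{H} with $\sigma=2^*$, and put $\tau=\max_i\tau_i$. Let $\Omega\subset\R^N$ be open. Let $u_1,\dots,u_k\ge0$ be measurable in $\R^N$, positive and $C^2$ in $\Omega$, and solve \eqref{S} in $\Omega$ with finite potentials. Set $\omega(x)=\sqrt\tau+\operatorname{dist}(x,\partial\Omega)^{-1}$. Then
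$$
\frac{|\nabla u_i|}{u_i}\le C\omega\qquad\text{and}\qquad c_{ij}\,u_i^{p_{ij}-2}u_j^{p_{ji}}\le C\omega^{2+\alpha_{ij}}\qquad\text{in }\Omega,
$$
where $C$ depends only on $N$, $k$ and the exponents $p_{ij},\alpha_{ij}$.
\end{theorem}

\begin{remark}
The first estimate gives a Harnack inequality for each component separately. For \eqref{P} under \eqref{H1}, the second gives $uv\le C\omega^{2(\alpha+2)/(p+q-2)}$.

Three questions are not settled here: the classification of the solutions on the upper line when $p\neq q$; solutions of infinite energy exactly on the lower line; and existence for zero frequencies when $\max\{p,q\}\ge2^*$ and $\min\{p,q\}\ge\frac{2\alpha}{N-2}$.
\end{remark}

The paper is arranged as follows. Section \ref{s2} derives from the interval inequality of \cite{OAI} a Poho\v{z}aev type inequality without boundary terms. In Section \ref{s3} we show that little energy can be located where a component is much larger than its mean. Section \ref{s4} contains the non-existence proofs, including a blow-down argument for components of different sizes. Section \ref{s5} proves Theorem \ref{T1}(b), and Section \ref{s6} proves Theorem \ref{T4}.

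\section{Chords of superlevel sets}\label{s2}

We denote by $h_s$ the heat kernel and by $G_\kappa$ the fundamental solution of $-\Delta+\kappa$, where $\kappa>0$, or $\kappa=0$ and $N\geq3$. Thus
\begin{equation}\label{sub}
G_\kappa=\int_0^\infty e^{-\kappa s}h_s\,ds,\qquad I_\alpha=\frac1{\Gamma(\alpha/2)}\int_0^\infty s^{\alpha/2-1}h_s\,ds.
\end{equation}
Brackets $\langle\cdot\rangle$ denote the mean over $e\in\mathbb S^{N-1}$. For a kernel $K$ we put $K^e(x)=(x\cdot e)\,\partial_eK(x)$. Then $h_s^e\le0$ and
\begin{equation}\label{mean}
-NI_\alpha\le I_\alpha^e\le0,\qquad\langle I_\alpha^e\rangle=-\frac{N-\alpha}{N}I_\alpha.
\end{equation}

For a bounded interval $J=(a,b)$, let $\beta_J=\frac{|J|}2(\delta_a+\delta_b)$. Inequality \eqref{two} below is the interval inequality of \cite{OAI}; see also \cite{MW}. The sign behind it is the one used in continuous Steiner symmetrization \cite{Brock,CHVY}. We include the short proof.

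\begin{lemma}\label{L1}
Let $\phi\in C^1(\R)$ be even and nonincreasing on $[0,\infty)$, and let $\phi^\#(s)=s\phi'(s)$. For bounded intervals $J,J'$ and $y\in\R$,
\begin{gather}
\int\phi(s-y)\,d\beta_J(s)\ge\int_J(\phi+\phi^\#)(s-y)\,ds,\label{single}\\
\int\phi\ast\one_{J'}\,d\beta_J+\int\phi\ast\one_J\,d\beta_{J'}\ge\int_J\int_{J'}(2\phi+\phi^\#)(s-s')\,ds'ds.\label{two}
\end{gather}
\end{lemma}

\begin{proof}
Let $c,c'$ be the midpoints of $J,J'$. We have $\int\psi\,d\beta_J=\int_J((s-c)\psi)'\,ds$ for $\psi\in C^1$. Hence the left-hand side minus the right-hand side equals, respectively,
$$
-(c-y)\int_J\phi'(s-y)\,ds\qquad\text{and}\qquad-(c-c')\int_J\int_{J'}\phi'(s-s')\,ds'ds.
$$
Each has the form $-d\,\Phi'(d)$, where $\Phi$ is the convolution of $\phi$ with the indicators of one or two intervals centered at $0$. Such a $\Phi$ is even and nonincreasing on $[0,\infty)$, so $-d\,\Phi'(d)\ge0$.
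\end{proof}

\begin{definition}
Let $z\ge0$ be continuous in $\R^N$ and tend to $0$ at infinity, and let $e\in\mathbb S^{N-1}$. For $0<t<z(x)$, the \emph{chord} $J(x,t,e)$ is the component of $\{z>t\}\cap(x+\R e)$ that contains $x$. Its endpoints are denoted by $x^\pm$. A \emph{weight} is a Borel function $a(x,t)\ge0$ that is constant along each chord. It defines a function $\rho$ and a measure $\mu$ by
$$
\rho(x)=\int_0^{z(x)}a(x,t)\,dt,\qquad\int\psi\,d\mu=\int_{\R^N}\int_0^{z(x)}a(x,t)\,\frac{\psi(x^+)+\psi(x^-)}2\,dt\,dx.
$$
If $\rho\in L^1\cap L^\infty$, we call $(\rho,\mu)$ an \emph{$e$-pair}.
\end{definition}

The distances $|x^\pm-x|$ are lower semicontinuous in $(x,t,e)$, so these objects are measurable, also with respect to $e$. Note that $z(x^\pm)=t$.

\begin{lemma}\label{L2}
Let $(\rho_1,\mu_1)$ and $(\rho_2,\mu_2)$ be $e$-pairs, possibly built from different functions $z$. For $K=h_s$ or $K=I_\alpha$,
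\begin{equation}\label{pair}
\int K\ast\rho_2\,d\mu_1+\int K\ast\rho_1\,d\mu_2\ge\int\rho_1\,\big((2K+K^e)\ast\rho_2\big).
\end{equation}
Moreover, if $\nu\ge0$ and $\int\rho_1(I_\alpha\ast\nu)<\infty$, then
\begin{equation}\label{point}
\int I_\alpha\ast\nu\,d\mu_1\ge\int\rho_1\,\big((I_\alpha+I_\alpha^e)\ast\nu\big).
\end{equation}
\end{lemma}

\begin{proof}
A fixed level and a fixed line parallel to $e$ contribute $\sum_Ja_J\one_J$ to $\rho$ and $\sum_Ja_J\beta_J$ to $\mu$, where the sums run over the chords on that line. If $x$ and $y$ range over two such lines, $h_s(x-y)$ is a Gaussian $\phi$ in the variable $(x-y)\cdot e$, and $h_s^e(x-y)$ is the corresponding $\phi^\#$.

Apply Lemma \ref{L1} and move the terms containing $\phi^\#$ to the left, so that all terms are nonnegative. Multiply by the weights, sum over the chords, and integrate over levels and lines; for \eqref{point}, integrate also against $\nu$. This proves the inequalities for $h_s$. Tonelli's theorem and \eqref{sub} give them for $I_\alpha$. The terms that were moved are finite for the kernels in the statement, so they can be moved back.
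\end{proof}

The next inequality replaces the Poho\v{z}aev identity. A directional estimate of a similar kind is used in \cite{FP}.

\begin{proposition}\label{Poh}
Let $\kappa>0$, and let $g\ge0$ be bounded, lower semicontinuous and compactly supported. Let $z=G_\kappa\ast g$, and let $(z,\mu^e)$ be its $e$-pair with weight $a\equiv1$. Then
$$
\Big\langle\int g\,d\mu^e\Big\rangle\le\frac12\int gz-\frac1N\int|\nabla z|^2=\frac{N-2}{2N}\int gz+\frac\kappa N\int z^2.
$$
\end{proposition}

\begin{proof}
The function $z$ is continuous, belongs to $H^1(\R^N)$ and decays exponentially. Since $z(x^\pm)=t$, we have $\int z\,d\mu^e=\frac12\int z^2$. Convolution with $h_s^e$ has Fourier multiplier $(2s(\xi\cdot e)^2-1)e^{-s|\xi|^2}$. Thus \eqref{pair}, with both pairs equal to $(z,\mu^e)$, gives
$$
\int h_s\ast z\,d\mu^e\ge\int\Big(\frac12+s(\xi\cdot e)^2\Big)e^{-s|\xi|^2}|\widehat z|^2\,d\xi.
$$
Put $g_s=s^{-1}(z-e^{-\kappa s}h_s\ast z)=s^{-1}\int_0^se^{-\kappa s'}h_{s'}\ast g\,ds'\ge0$. Then
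$$
\int g_s\,d\mu^e\le\int\Big(\frac{1-e^{-s(|\xi|^2+\kappa)}}{2s}-(\xi\cdot e)^2e^{-s(|\xi|^2+\kappa)}\Big)|\widehat z|^2\,d\xi.
$$
By lower semicontinuity, $\liminf_{s\to0}g_s\ge g$ at every point. Fatou's lemma on the left and dominated convergence on the right yield
$$
\int g\,d\mu^e\le\frac12\int(|\nabla z|^2+\kappa z^2)-\int|\partial_ez|^2.
$$
Take the mean over $e$ and use $\int(|\nabla z|^2+\kappa z^2)=\int gz$.
\end{proof}

\section{Local energy estimates}\label{s3}

In this section the parameters, including $\sigma$, are as in case (Z) or case (M) of Theorem \ref{T3}. We treat two situations together.
\begin{itemize}
\item[(A)] $(u_1,\dots,u_k)$ is a positive solution of \eqref{S} in $\R^N$, and \eqref{H} holds.
\item[(B)] $k=1$ and $u_1$ is a positive solution of $-\Delta u_1+\tau_1u_1=p_{11}V_{11}u_1^{p_{11}-1}$ in $\R^N$. Here $V_{11}=I_{\alpha_{11}}\ast\nu$ for an arbitrary continuous $\nu\ge0$, and $1\le p_{11}<\sigma\alpha_{11}/N$.
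\end{itemize}
Let $f_i$ be the right-hand side of the $i$-th equation. It is continuous and nonnegative. For a Borel set $A$ and a ball $B$, put
$$
E_i(A)=\int_Af_iu_i,\qquad E(A)=\sum_iE_i(A),\qquad m_i(B)=\frac1{|B|}\int_Bu_i.
$$
We write $\tau=\max_i\tau_i$, and $2B$ for the concentric ball of twice the radius. In this section $C$ depends only on $N$, $k$, $\sigma$ and the exponents.

If $B$ has radius $r$, testing the equation with a cutoff function gives
\begin{equation}\label{mass}
\int_Bf_i\le C(r^{-2}+\tau)\,r^Nm_i(2B).
\end{equation}
In situation (A), Jensen's inequality gives
\begin{equation}\label{Vlow}
V_{ij}\ge C^{-1}c_{ij}\,r^{\alpha_{ij}}m_j(B)^{p_{ji}}\quad\text{in }B.
\end{equation}

\begin{proposition}\label{key}
For every $\varepsilon>0$ there is $L$, depending only on $\varepsilon$, $N$, $k$, $\sigma$ and the exponents, such that for every ball $B$
$$
\sum_iE_i\big(B\cap\{u_i>L\,m_i(2B)\}\big)\le\varepsilon E(2B).
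$$
\end{proposition}

\begin{proof}
Translations and dilations preserve (A) and (B), so we take $B=B_1$. Write $m_i=m_i(B_2)$ and $E=E(B_2)$. We may assume $E>0$. Let $\eta=1/n$, where $n$ is a large integer.

\step{Step 1.} Choice of a shell and of a range of levels.

Given $\lambda\ge1$, choose $\ell=\ell(\eta,\lambda)\in(0,\eta/2)$ so that, for all $i,j$,
\begin{equation}\label{ell}
\Big(1+\frac{2\ell}\eta\Big)^{-N}\ge1-\eta,\qquad\lambda^{p_{ji}}\sup_{|h|\le\ell}\int_{B_4}|I_{\alpha_{ij}}(y+h)-I_{\alpha_{ij}}(y)|\,dy\le\eta.
\end{equation}
Then choose $\Lambda=\Lambda(\eta,\lambda)$ so that
\begin{equation}\label{Lam}
\eta\Lambda\ge\lambda+(4/\eta)^N+1,\qquad\eta^2\Lambda\ge2(4/\ell)^N.
\end{equation}
Define $L_0=1$, $L_{l+1}=\Lambda(\eta,L_l)$ and $L=L_n$. By the pigeonhole principle there are $r\in[1,2-\eta]$ and $l<n$ such that, with $\lambda=L_l$ and $\Lambda=L_{l+1}$,
$$
E(B_{r+\eta}\setminus B_r)\le\eta E,\qquad\sum_iE_i\big(B_2\cap\{\lambda m_i<u_i\le\Lambda m_i\}\big)\le\eta E.
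$$
Set $A_i=B_{r+\eta}\cap\{u_i>\lambda m_i\}$ and $H_i=B_r\cap\{u_i>\Lambda m_i\}$. Then
\begin{equation}\label{AH}
\sum_iE_i(A_i\setminus H_i)\le2\eta E.
\end{equation}
Since $A_i\supset B_1\cap\{u_i>Lm_i\}$, it suffices to prove that $\sum_iE_i(A_i)\le C\eta E$.

\step{Step 2.} The potential generated by $A_i$.

Let $g_i=f_i\one_{A_i}$, which is lower semicontinuous because $A_i$ is open. The function $w=u_i-G_{\tau_i}\ast g_i$ satisfies $(-\Delta+\tau_i)w\ge0$ and $\liminf_{|x|\to\infty}w\ge0$. Hence $0\le w\le u_i$.

The set $B_{r+\eta}\cap\{w>\lambda m_i\}$ lies in $A_i$, where $\Delta w=\tau_iw\ge0$. So $(w-\lambda m_i)_+$ is subharmonic in $B_{r+\eta}$. It is bounded by $u_i$, and the mean value inequality gives
$$
w\le\big(\lambda+(4/\eta)^N\big)m_i\quad\text{in }B_r.
$$

Put $z_i=G_{\kappa_i}\ast g_i$. In case (M) we take $\kappa_i=\tau_i$. In case (Z) we take $\kappa_i>0$ so small that $G_0\ast g_i-z_i\le m_i$ in $B_2$ and $\kappa_i\int z_i^2\le\eta E$. This is possible since $G_\kappa\uparrow G_0$ in $L^1_{loc}$ as $\kappa\to0$, and since $\int\kappa(|\xi|^2+\kappa)^{-2}|\widehat g_i|^2\to0$ by dominated convergence when $N\ge3$. In both cases, by \eqref{Lam},
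\begin{equation}\label{zu}
z_i\le u_i\ \text{ in }\R^N,\qquad z_i\ge(1-\eta)u_i\ \text{ in }H_i.
\end{equation}
Let $(z_i,\mu_i^e)$ be the $e$-pair with weight $1$. Proposition \ref{Poh} and $\int g_iz_i\le E_i(A_i)$ give
\begin{equation}\label{upper}
\Big\langle\int g_i\,d\mu_i^e\Big\rangle\le\frac1\sigma E_i(A_i)+\eta E.
\end{equation}

\step{Step 3.} Most chords are short.

Call a chord of $z_i$ at level $t$ \emph{good} if $t>\lambda m_i$, it meets $B_r$, and its length is less than $\ell$. The closure of a good chord lies in $A_i\cap B_{r+\eta/2}$. Let $(\rho_{ij}^e,\mu_{ij}^e)$ be the $e$-pair of $z_i$ whose weight is $p_{ij}t^{p_{ij}-1}$ on good chords and $0$ on the others. At the endpoints of a good chord we have $g_i=f_i$ and $u_i\ge t$. Since $p_{ij}\geq1$,
\begin{equation}\label{lower}
\int g_i\,d\mu_i^e\ge\sum_j\int V_{ij}\,d\mu_{ij}^e,\qquad0\le\rho_{ij}^e\le\varrho_{ij}:=u_i^{p_{ij}}\one_{A_i}.
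\end{equation}

Let $x\in H_i$ and $\eta\Lambda m_i<t<z_i(x)$. If $J(x,t,e)$ is not good, then one of the segments $[x,x\pm\frac\ell2e)$ lies in $B_2\cap\{u_i>\eta\Lambda m_i\}$. This set has measure at most $|B_2|/(\eta\Lambda)$. Using polar coordinates at $x$, we see that the proportion of such directions $e$ is at most $2(4/\ell)^N/(\eta\Lambda)\le\eta$. By \eqref{zu} and $\eta\Lambda m_i<\eta u_i(x)$, it follows that
$$
\langle\rho_{ij}^e\rangle\ge(1-\eta)\big((1-\eta)^{p_{ij}}-\eta^{p_{ij}}\big)u_i^{p_{ij}}\ge(1-C\eta)\varrho_{ij}\quad\text{in }H_i.
$$
Together with \eqref{AH}, this yields
\begin{equation}\label{err}
\int V_{ij}\big(\varrho_{ij}-\langle\rho_{ij}^e\rangle\big)\le C\eta E.
\end{equation}

\step{Step 4.} Conclusion in situation (A).

Set $W_{ij}=V_{ij}-c_{ij}I_{\alpha_{ij}}\ast\varrho_{ji}\ge0$ and
$$
P_{ij}=c_{ij}\int\varrho_{ij}\,(I_{\alpha_{ij}}\ast\varrho_{ji})=P_{ji},\qquad Q_{ij}=\int W_{ij}\,\varrho_{ij}.
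$$
Then $E_i(A_i)=\sum_jp_{ij}(P_{ij}+Q_{ij})$ and
\begin{equation}\label{split}
V_{ij}\ge c_{ij}I_{\alpha_{ij}}\ast\rho_{ji}^e+W_{ij}.
\end{equation}

For the first term in \eqref{split}, we use \eqref{pair} and the symmetry of $c_{ij}$ and $\alpha_{ij}$:
$$
\sum_{i,j}c_{ij}\int I_{\alpha_{ij}}\ast\rho_{ji}^e\,d\mu_{ij}^e\ge\frac12\sum_{i,j}c_{ij}\int\rho_{ij}^e\,\big((2I_{\alpha_{ij}}+I_{\alpha_{ij}}^e)\ast\rho_{ji}^e\big).
$$
We have $|2I_\alpha+I_\alpha^e|\le(N+2)I_\alpha$ and
$$
0\le\varrho_{ij}(x)\varrho_{ji}(y)-\rho_{ij}^e(x)\rho_{ji}^e(y)\le(\varrho_{ij}-\rho_{ij}^e)(x)\,\varrho_{ji}(y)+\varrho_{ij}(x)\,(\varrho_{ji}-\rho_{ji}^e)(y).
$$
By \eqref{err}, replacing both functions $\rho^e$ by $\varrho$ changes the mean over $e$ of the right-hand side by at most $C\eta E$. Hence, by \eqref{mean},
\begin{equation}\label{near}
\Big\langle\sum_{i,j}c_{ij}\int I_{\alpha_{ij}}\ast\rho_{ji}^e\,d\mu_{ij}^e\Big\rangle\ge\sum_{i,j}\frac{N+\alpha_{ij}}{2N}P_{ij}-C\eta E.
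\end{equation}

For the second term, we claim that
$$
W_{ij}(x')\ge W_{ij}(x)-C\eta V_{ij}(x)\quad\text{if }x\in B_{r+\eta/2}\text{ and }|x'-x|\le\ell.
$$
Indeed, $W_{ij}$ is the sum of the constant $d_{ij}$, a potential generated outside $B_{r+\eta}$, and a potential generated in $B_{r+\eta}\setminus A_j$. For $y\notin B_{r+\eta}$ we have $|x'-y|\le(1+2\ell/\eta)|x-y|$, so the first potential loses at most the fraction $\eta$ of its value. The second has density at most $c_{ij}(\lambda m_j)^{p_{ji}}$. By \eqref{ell} and \eqref{Vlow}, it changes by at most $\eta c_{ij}m_j^{p_{ji}}\le C\eta V_{ij}(x)$.

Applying the claim with $x'=x^\pm$, and then \eqref{err}, we get
\begin{equation}\label{far}
\Big\langle\int W_{ij}\,d\mu_{ij}^e\Big\rangle\ge\int(W_{ij}-C\eta V_{ij})\langle\rho_{ij}^e\rangle\ge Q_{ij}-C\eta E.
\end{equation}
Now \eqref{upper}, \eqref{lower} and \eqref{split}--\eqref{far} give
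$$
\sum_{i,j}\left[\frac12\Big(\frac{N+\alpha_{ij}}N-\frac{p_{ij}+p_{ji}}\sigma\Big)P_{ij}+\Big(1-\frac{p_{ij}}\sigma\Big)Q_{ij}\right]\le C\eta E.
$$
All the coefficients are positive by \eqref{H}. Therefore $\sum_iE_i(A_i)\le C\eta E$.

\step{Step 5.} Conclusion in situation (B).

Here \eqref{point}, \eqref{mean} and \eqref{err} give
$$
\Big\langle\int V_{11}\,d\mu_{11}^e\Big\rangle\ge\frac{\alpha_{11}}N\int V_{11}\varrho_{11}-C\eta E=\frac{\alpha_{11}}{Np_{11}}E_1(A_1)-C\eta E.
$$
Since $\frac{\alpha_{11}}{Np_{11}}>\frac1\sigma$, comparison with \eqref{upper} and \eqref{lower} finishes the proof.
\end{proof}

\begin{corollary}\label{cor}
For every $\varepsilon>0$, every $i$ and every ball $B$ of radius $R$,
\begin{align}
E_i(B)&\le\varepsilon E(2B)+C_\varepsilon(R^{-2}+\tau)R^Nm_i(2B)^2,\label{sep}\\
E(B)&\le C(R^{-2}+\tau)R^N\max_jm_j(2B)^2.\label{tot}
\end{align}
The constants do not depend on $\tau_i$, $c_{ij}$, $d_{ij}$ or $\nu$.
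\end{corollary}

\begin{proof}
Inequality \eqref{sep} follows from Proposition \ref{key}, with \eqref{mass} used on $\{u_i\le Lm_i(2B)\}$.

For \eqref{tot} we use the absorption argument of \cite{Simon}. Let $\Theta<\infty$ be the supremum of $r^{N+2}E(B_r(x))$ over the balls with $B_{2r}(x)\subset2B$. Cover such a ball by at most $C$ balls $B_{r/4}(y)$ with $y\in B_r(x)$, and apply \eqref{sep} to each of them. The balls $B_{r/2}(y)$ are again admissible, so
$$
\Theta\le C\varepsilon\Theta+C_\varepsilon(1+\tau R^2)\max_j\Big(\int_{2B}u_j\Big)^2.
$$
Take $C\varepsilon=\frac12$ and use $R^{N+2}E(B)\le\Theta$.
\end{proof}

\section{Non-existence results}\label{s4}

We need the following form of the Gidas--Spruck theorem, contained in \cite[Theorem 1.1]{LZ}.

\begin{proposition}\label{LZ}
Let $N\ge3$, and let $g:(0,\infty)\to(0,\infty)$ be continuous, with $g(s)s^{-\frac{N+2}{N-2}}$ strictly decreasing. Then $-\Delta w=g(w)$ has no positive classical solution in $\R^N$.
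\end{proposition}

Recall that, for a positive superharmonic function in $\R^N$, the mean over $B_R$ is nonincreasing in $R$. Moreover, the infimum over $B_R$ is at least $2^{-N}$ times that mean.

\begin{lemma}\label{limit}
Let $N\ge3$, and let $1\le p_j<2^*$ and $0<\alpha_j<N$ for $j=1,\dots,k$. Let $w_n>0$ be continuous and superharmonic in $\R^N$, with
$$
-\Delta w_n=F_n:=\sum_j(I_{\alpha_j}\ast\nu_{j,n}+d_{j,n})\,w_n^{p_j-1}\quad\text{in }B_{T_n},\qquad T_n\to\infty.
$$
Here the functions $\nu_{j,n}\ge0$ are locally bounded with finite potentials, and the $d_{j,n}\ge0$ are constants. Suppose that
\begin{itemize}
\item[(i)] $\int_{B_1}w_n$ stays between two positive constants;
\item[(ii)] $\limsup_n\int_{B_t}F_nw_n<\infty$ for every $t>0$;
\item[(iii)] $\nu_{j,n}\to0$ in $L^1_{loc}(\R^N)$ for every $j$.
\end{itemize}
Then a subsequence of $(w_n)$ converges in $L^1_{loc}(\R^N)$ to a positive constant.
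\end{lemma}

\begin{proof}
By (i) and superharmonicity, $(w_n)$ is bounded in $L^1_{loc}$ and locally bounded away from zero. Fix $t$ and put $z_n=G_0\ast(F_n\one_{B_{2t}})$. Then $0\le z_n\le w_n$, the difference $w_n-z_n$ is harmonic in $B_{2t}$, and $\int|\nabla z_n|^2\le\int_{B_{2t}}F_nw_n$. So $(w_n)$ is bounded in $H^1(B_t)$. Along a subsequence, $w_n\to w\in H^1_{loc}$ in $L^s_{loc}$ for all $s<2^*$.

Choose $t_n\to\infty$ with $\int_{B_{t_n}}\nu_{j,n}\to0$. Then $Y_{j,n}=I_{\alpha_j}\ast(\nu_{j,n}\one_{B_{t_n}})\to0$ in $L^1_{loc}$. For every $M>0$,
$$
Y_{j,n}w_n^{p_j-1}\le M^{p_j-1}Y_{j,n}+M^{-1}F_nw_n,
$$
so $Y_{j,n}w_n^{p_j-1}\to0$ in $L^1_{loc}$ by (ii).

The remainder $Z_{j,n}=I_{\alpha_j}\ast\nu_{j,n}+d_{j,n}-Y_{j,n}$ has bounded integral over $B_1$, and
\begin{equation}\label{flat}
\sup_{B_t}Z_{j,n}\le\Big(\frac{t_n+t}{t_n-t}\Big)^N\inf_{B_t}Z_{j,n}\qquad\text{for }t<t_n.
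\end{equation}
Along a subsequence it therefore converges locally uniformly to a constant $d_j\ge0$.

Thus $-\Delta w=\sum_jd_jw^{p_j-1}$ in $\R^N$. The growth is subcritical and $w$ is locally bounded away from zero, so $w$ is smooth. By Proposition \ref{LZ}, all the $d_j$ vanish. Hence $w$ is positive and harmonic, and so it is constant.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Suppose that a positive solution exists. Discard the components with $f_i\equiv0$. By the symmetry of $(c_{ij})$, they do not enter the other equations. Write $m_i(R)=m_i(B_R)$ and $m(R)=\max_im_i(R)$. Constants may now depend on the solution and on the coefficients. Since $E(B_{1/2})>0$, estimate \eqref{tot} gives, in both cases,
\begin{equation}\label{mlow}
m(R)\ge C^{-1}R^{-N/\sigma}\qquad\text{for }R\ge1.
\end{equation}

\step{Case (M).} Test the $i$-th equation with $\zeta^2/u_i$, where $\zeta$ is a cutoff function for $B_R\subset B_{2R}$. This gives
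$$
\int_{B_R}\frac{f_i}{u_i}\le\int(|\nabla\zeta|^2+\tau\zeta^2)\le CR^N\qquad\text{for }R\ge1.
$$
Choose $j$ with $m_j(R)=m(R)$, and $i$ with $c_{ij}>0$. Since $p_{ij}<2$, Jensen's inequality shows that the mean of $u_i^{p_{ij}-2}$ over $B_R$ is at least $m(R)^{p_{ij}-2}$. By \eqref{Vlow} and \eqref{mlow},
$$
C\ge R^{\alpha_{ij}}m(R)^{p_{ij}+p_{ji}-2}\ge C^{-1}R^{\alpha_{ij}-\frac N2(p_{ij}+p_{ji}-2)}.
$$
By \eqref{H}, the last exponent is positive for each of the finitely many pairs $(i,j)$. This is impossible for large $R$.

\step{Case (Z).} We first show that each $m_i(R)$ is bounded by a negative power of $R$. If $c_{ij}>0$ for some $j$, this follows from \eqref{Vlow} applied to $V_{ji}(0)$. Otherwise some $d_{ij}$ is positive, and \eqref{mass} with superharmonicity gives $m_i(R)^{p_{ij}-2}\le CR^{-2}$. As $m_i$ is bounded, this forces $p_{ij}>2$ and gives the decay.

Fix $\delta>0$ with $R^\delta m(R)\to0$, and let $R_n$ maximize $R^\delta m(R)$ over $[n,\infty)$. Put
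$$
u_j^n(x)=\frac{u_j(R_nx)}{m(R_n)}.
$$
These functions solve a system of the form \eqref{S}, whose quantities we mark with a superscript $n$. By \eqref{mlow} and \eqref{H},
$$
c_{ij}^n=c_{ij}R_n^{2+\alpha_{ij}}m(R_n)^{p_{ij}+p_{ji}-2}\to\infty\qquad\text{whenever }c_{ij}>0.
$$
Along a subsequence there is a fixed index $i$ such that
\begin{equation}\label{peak}
m_i^n(1)=1,\qquad m_j^n(t)\le t^{-\delta}\quad\text{for all }j\text{ and }t\ge1.
\end{equation}
The constants in Corollary \ref{cor} do not depend on the coefficients. Hence $E^n(B_t)\le C_t$.

Let $c_{ij}>0$ and $t\geq1$. Since $u_i^n\ge C_t^{-1}$ in $B_t$, we have $\int_{B_t}V_{ij}^n\le C_t$. Then \eqref{Vlow} and $c_{ij}^n\to\infty$ give $m_j^n(t)\to0$. This holds for every $t\geq1$, so \eqref{sep} gives $E_j^n(B_t)\to0$. On the other hand,
$$
E_j^n(B_t)\ge\int_{B_t}c_{ij}^n(u_j^n)^{p_{ji}}\,\big(I_{\alpha_{ij}}\ast(u_i^n)^{p_{ij}}\big)\ge C_t^{-1}\int_{B_t}c_{ij}^n(u_j^n)^{p_{ji}}.
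$$
Thus Lemma \ref{limit} applies to $w_n=u_i^n$, with $\nu_{j,n}=p_{ij}c_{ij}^n(u_j^n)^{p_{ji}}$. A subsequence of $(u_i^n)$ converges in $L^1_{loc}$ to a constant, which contradicts \eqref{peak}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{T1}(a) and \ref{T2}}]
Take $\sigma=2^*$ for the first theorem and $\sigma=2$ for the second. By symmetry, assume $q\le p$. The hypothesis says that $p+q<\sigma\frac{N+\alpha}N$ or $q<\sigma\frac\alpha N$.

If $q\ge\sigma\alpha/N$, then the first alternative holds and implies $p<\sigma$. So Theorem \ref{T3} applies.

If $q<\sigma\alpha/N$, then $v$ alone is in situation (B), with $\nu=\frac2{p+q}u^p$. Since $(I_\alpha\ast v^q)(0)<\infty$, the mean of $v$ over $B_R$ is at most $CR^{-\alpha/q}$. By \eqref{tot},
$$
\int_{B_R}(I_\alpha\ast u^p)v^q\le CR^{\frac{2N}\sigma-\frac{2\alpha}q}\to0\quad\text{as }R\to\infty,
$$
which contradicts positivity.
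\end{proof}

\section{Existence of positive solutions}\label{s5}

We solve a truncated problem with a small positive value at infinity, and let that value tend to zero. Radial functions are also written as functions of $|x|$.

\begin{proof}[\textbf{Proof of Theorem \ref{T1}(b)}]
Since $p+q>2$, multiplying $(u,v)$ by a constant replaces the coefficients in \eqref{P} by $p$ and $q$. Put
$$
\theta=\frac{\alpha+2}{p+q-2}\le\frac{N-2}2.
$$
From $p<2^*$ we get $\theta(p-2)<2$, that is, $\theta q>\alpha$. Likewise $\theta p>\alpha$. Fix $\gamma$ with
$$
\frac{\alpha}{\min\{p,q\}}<\gamma<\theta.
$$
For $R>0$ we write $f=p\one_{B_R}u^{p-1}\,I_\alpha\ast(\one_{B_R}v^q)$ and $g=q\one_{B_R}v^{q-1}\,I_\alpha\ast(\one_{B_R}u^p)$.

\step{Step 1.} For each $\varepsilon\in(0,\frac14)$ there are $R\ge C^{-1}$ and continuous, radially nonincreasing $u,v$ with
\begin{equation}\label{trunc}
u=\varepsilon+G_0\ast f,\qquad v=\varepsilon+G_0\ast g,\qquad u(0)+v(0)=1.
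\end{equation}

First take $R=1$. Let $X\subset C(\overline B_1)^2$ be the set of radially nonincreasing pairs with $u,v\ge\varepsilon$ and $u(0)+v(0)=1$. It is nonempty, closed, bounded and convex. The map
$$
(u,v)\mapsto(\varepsilon+\lambda G_0\ast f,\ \varepsilon+\lambda G_0\ast g),\qquad\lambda=\frac{1-2\varepsilon}{(G_0\ast(f+g))(0)},
$$
sends $X$ into itself. The denominator is bounded below on $X$, so the map is continuous and compact. Schauder's theorem gives a fixed point, which we extend to $\R^N$ by the same formulas. Composing it with $x\mapsto x/R$, where $R^{\alpha+2}=\lambda$, yields \eqref{trunc}. Finally, $u,v\le1$ implies $1-2\varepsilon\le CR^{\alpha+2}$.

\step{Step 2.} We have $u,v\le C|x|^{-\gamma}$ in $B_R$, with $C$ independent of $\varepsilon$.

Suppose not. After possibly exchanging the roles of the components, there are solutions $(u_n,v_n,R_n,\varepsilon_n)$ of \eqref{trunc} and radii $r_n\le R_n$ such that, with $M_n=u_n(r_n)$,
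$$
r_n^\gamma M_n=\max_{r\le R_n}r^\gamma\max\{u_n(r),v_n(r)\}\to\infty.
$$
As $M_n\le1$, we have $r_n\to\infty$. Put $\tilde u_n=u_n(r_n\cdot)/M_n$, $\tilde v_n=v_n(r_n\cdot)/M_n$ and $T_n=R_n/r_n\ge1$. The functions $\tilde f_n=-\Delta\tilde u_n$ and $\tilde g_n=-\Delta\tilde v_n$ are given by the formulas for $f$ and $g$ with radius $T_n$, multiplied by
$$
K_n=(r_n^\theta M_n)^{p+q-2}\to\infty.
$$
Moreover $\tilde u_n\ge1$ in $B_1$, $\tilde u_n,\tilde v_n\le|x|^{-\gamma}$ in $\overline B_{T_n}$, and $\tilde u_n,\tilde v_n\le1$ outside $B_1$.

Newton's theorem gives $\int_{B_t}\tilde g_n\le Ct^{N-2}\tilde v_n(t)$. Summing over dyadic annuli,
\begin{equation}\label{dyad}
\int_{B_t}\tilde g_n\tilde v_n\le C\sum_{l\ge0}(2^{-l}t)^{N-2}\,\tilde v_n(2^{-l-1}t)^2.
\end{equation}
The same two estimates hold for $\tilde f_n$ and $\tilde u_n$. Since $2\gamma<N-2$, both series have a summable majorant independent of $n$.

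For $0<t\le1$ we have $C\ge\int_{B_1}\tilde f_n\ge C_t^{-1}K_n\tilde v_n(t)^q$. Hence $\tilde v_n(t)\to0$ for all $t>0$, and \eqref{dyad} gives
\begin{equation}\label{van}
\int_{B_t}\tilde g_n\tilde v_n\to0\qquad\text{for every }t>0.
\end{equation}

If $T_n$ is bounded along a subsequence, then
$$
\int|\nabla\tilde u_n|^2\le\int\tilde f_n\tilde u_n=\frac pq\int\tilde g_n\tilde v_n\to0.
$$
But $G_0\ast\tilde f_n=\tilde u_n-\varepsilon_n/M_n\ge1-\tilde v_n(1)$ in $B_1$, which contradicts the Sobolev inequality.

If $T_n\to\infty$, then \eqref{van} and $\tilde u_n\ge1$ in $B_1$ imply that $K_n\one_{B_{T_n}}\tilde v_n^q\to0$ in $L^1_{loc}$. By Lemma \ref{limit}, a subsequence of $(\tilde u_n)$ converges to a positive constant. This contradicts $\tilde u_n\le|x|^{-\gamma}$ in $B_{T_n}$.

\step{Step 3.} Passage to the limit.

By Step 2 and $\gamma\min\{p,q\}>\alpha$, the Riesz potentials in $f$ and $g$ are locally bounded and have small tails, uniformly in $\varepsilon$. Along a sequence $\varepsilon\to0$, the radii converge to some $R\in(0,\infty]$, and the solutions converge in $C^1_{loc}$ to a radially nonincreasing pair $(u,v)$ with
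$$
-\Delta u=f,\qquad-\Delta v=g,\qquad u(0)+v(0)=1.
$$
Both components tend to zero at infinity. This follows from Step 2 if $R=\infty$, and from $u=G_0\ast f$, $v=G_0\ast g$ if $R<\infty$. If one component vanished identically, the other would be harmonic and would vanish too. Hence both are positive, by the strong maximum principle.

Suppose that $R<\infty$, and define
$$
\Phi(t)=\int_{B_R}\int_{B_R}u(tx)^p\,v(ty)^q\,I_\alpha(x-y)\,dx\,dy.
$$
The functions $u,v$ belong to $C^1\cap W^{2,2}_{loc}$ and are multiples of $|x|^{2-N}$ outside $B_R$. Integration by parts gives
$$
\Phi'(1)=\int(f\,x\cdot\nabla u+g\,x\cdot\nabla v)=-\frac{N-2}2\int(|\nabla u|^2+|\nabla v|^2)=-\frac{N-2}2(p+q)\Phi(1).
$$
On the other hand, for $1\le t\le2$,
$$
t^{N+\alpha}\Phi(t)=\int_{B_{tR}}\int_{B_{tR}}u(x)^pv(y)^qI_\alpha(x-y)\,dx\,dy\ge\Phi(1)+C^{-1}(t-1).
$$
Thus $(N+\alpha)\Phi(1)+\Phi'(1)>0$, that is, $p+q<2^*_\alpha$, contrary to the hypothesis.

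Therefore $R=\infty$. The functions $f,g$ are then locally H\"older continuous, so $u,v\in C^2(\R^N)$.
\end{proof}

\section{Universal estimates}\label{s6}

We follow the doubling method of Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}, applied to logarithmic gradients. Each component has its own normalization. This destroys the symmetry of the couplings, which we recover on a subsystem.

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Put $M=\max_i|\nabla\log u_i|$. For the gradient estimate, it suffices to show that $\rho M(x)\le C$ whenever $\overline B_\rho(x)\subset\Omega$ and $\tau\rho^2\le1$. Suppose instead that $\rho_nM_n(x_n)\to\infty$ along a sequence of solutions, whose coefficients and domains may vary with $n$.

\step{Step 1.} The limit system.

Let $y_n$ maximize $(\rho_n-|y-x_n|)M_n(y)$ in $\overline B_{\rho_n}(x_n)$. Set
$$
r_n=\frac1{M_n(y_n)},\qquad a_i^n=u_i^n(y_n),\qquad w_i^n(x)=\frac{u_i^n(y_n+r_nx)}{a_i^n}.
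$$
Then $w_i^n(0)=1$, $\max_i|\nabla w_i^n(0)|=1$ and $\tau_i^nr_n^2\to0$. Also $|\nabla\log w_i^n|\le2$ on balls centered at $0$ whose radii tend to infinity. On those balls,
$$
-\Delta w_i^n+\tau_i^nr_n^2w_i^n=\sum_jp_{ij}\,U_{ij}^n\,(w_i^n)^{p_{ij}-1},\qquad U_{ij}^n=\gamma_{ij}^n\,I_{\alpha_{ij}}\ast(w_j^n)^{p_{ji}}+\delta_{ij}^n,
$$
with constants $\delta_{ij}^n\ge0$ and $\gamma_{ij}^n=c_{ij}^nr_n^{2+\alpha_{ij}}(a_i^n)^{p_{ij}-2}(a_j^n)^{p_{ji}}$. In particular,
\begin{equation}\label{bal}
(a_i^n)^2\gamma_{ij}^n=(a_j^n)^2\gamma_{ji}^n.
\end{equation}

Testing with a cutoff function gives $\int_{B_1}U_{ij}^n\le C$, and hence
$$
\gamma_{ij}^n\int_{\R^N}(w_j^n)^{p_{ji}}(1+|y|)^{\alpha_{ij}-N}\,dy+\delta_{ij}^n\le C.
$$
So $\gamma_{ij}^n$ is bounded and $U_{ij}^n$ is locally bounded, uniformly in $n$. Along a subsequence, $\gamma_{ij}^n\to\gamma_{ij}$, $w_i^n\to w_i>0$ in $C^1_{loc}$, and all the ratios $a_i^n/a_j^n$ converge in $[0,\infty]$. If $\gamma_{ij}>0$, then $I_{\alpha_{ij}}\ast w_j^{p_{ji}}$ is finite by Fatou's lemma.

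If $t_n\to\infty$ slowly enough, the part of $U_{ij}^n$ generated in $B_{t_n}$ converges locally uniformly to $\gamma_{ij}I_{\alpha_{ij}}\ast w_j^{p_{ji}}$, understood as $0$ when $\gamma_{ij}=0$. The remainder satisfies \eqref{flat}, so along a subsequence it converges to a constant $\delta_{ij}\ge0$. Therefore $(w_i)$ is a positive classical solution of
$$
-\Delta w_i=\sum_jp_{ij}\big(\gamma_{ij}I_{\alpha_{ij}}\ast w_j^{p_{ji}}+\delta_{ij}\big)w_i^{p_{ij}-1}\quad\text{in }\R^N.
$$

\step{Step 2.} A symmetric subsystem.

The set $S=\{i:\ w_i\text{ is not constant}\}$ is nonempty, because $\max_i|\nabla w_i(0)|=1$. If $N\le2$ this is already impossible, since positive superharmonic functions are then constant.

Let $N\ge3$. Choose $i_0\in S$ such that $b_i=\lim a_i^n/a_{i_0}^n<\infty$ for all $i\in S$, and put $S_0=\{i\in S:\ b_i>0\}$. Suppose that $i\in S_0$ and $\gamma_{ij}>0$. Then $j\in S$, because the Riesz potential of a positive constant is infinite. Also $a_j^n/a_i^n$ is bounded away from zero, by \eqref{bal} and the boundedness of $\gamma_{ji}^n$. Hence $j\in S_0$.

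It follows that $(b_iw_i)_{i\in S_0}$ solves a system of the form \eqref{S} with zero frequencies and couplings $\gamma_{ij}b_i^{2-p_{ij}}b_j^{-p_{ji}}$. These couplings are symmetric by \eqref{bal}. By Theorem \ref{T3}, all the right-hand sides of this subsystem vanish. So $w_{i_0}$ is positive and harmonic, hence constant. This contradiction proves the gradient estimate.

\step{Step 3.} The second estimate.

Fix $x\in\Omega$ and $\rho>0$ with $4\rho\,\omega(x)\le1$. By the gradient estimate, each $u_i$ is comparable to $u_i(x)$ in $B_{2\rho}(x)$. Inequalities \eqref{Vlow} and \eqref{mass} use the equations only in this ball, and they give
$$
c_{ij}\,\rho^{N+\alpha_{ij}}u_j(x)^{p_{ji}}u_i(x)^{p_{ij}-1}\le C\int_{B_\rho(x)}f_i\le C\rho^{N-2}u_i(x).
$$
Letting $\rho\uparrow(4\omega(x))^{-1}$ completes the proof.
\end{proof}

\end{document}
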